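\documentclass[english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\e}{\mathrm e}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of the renewal laws]{A short proof of the renewal laws for $\boldsymbol\alpha$-L\"uroth systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the renewal laws of Kesseb\"ohmer, Munday and Stratmann for the sum-level sets of an $\alpha$-L\"uroth map. These laws were originally deduced from the renewal theorems of Erd\H{o}s--Feller--Pollard, Garsia--Lamperti and Erickson, none of which is assumed here. The existence of the limit follows from a variance identity. The strong law follows from one application of dominated convergence, which covers finite type, exponent $1$ and the exponents in $(1/2,1)$ simultaneously.
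\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(a_n)_{n\in\N}$ be positive numbers with sum $1$, and put $t_n:=\sum_{k\ge n}a_k$. The intervals $A_n:=(t_{n+1},t_n]$ form a partition $\alpha$ of $\U:=[0,1]$, up to the origin. The \emph{$\alpha$-L\"uroth map} is defined by
\[
L_\alpha(x):=(t_n-x)/a_n\quad\text{for }x\in A_n,\qquad L_\alpha(0):=0.
\]
Outside a countable set, every $x\in\U$ has an infinite sequence of digits $\ell_i(x)$, determined by $L_\alpha^{i-1}(x)\in A_{\ell_i(x)}$. We study the Lebesgue measures $u_n:=\lambda(\mathcal L_n^{(\alpha)})$ of the \emph{$\alpha$-sum-level sets}
\[
\mathcal L_n^{(\alpha)}:=\{x\in\U:\ell_1(x)+\dots+\ell_k(x)=n\text{ for some }k\in\N\}.
\]

As in \cite{KMS}, the partition is of \emph{finite type} if $\sum_n t_n<\infty$, and of \emph{infinite type} otherwise. It is \emph{expansive of exponent $\theta$} if $t_n=\psi(n)n^{-\theta}$ with $\psi$ slowly varying. An exponent $\theta<1$ forces infinite type. We write $b_n\sim c_n$ if $b_n/c_n\to1$.

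The following is the first main theorem of Kesseb\"ohmer, Munday and Stratmann \cite[Theorem 1]{KMS}. Their theorems on Lyapunov spectra are independent of it and are not treated here.

\begin{thm}[Renewal laws for sum-level sets]\label{main}\hfill
\begin{enumerate}
\item For every partition $\alpha$, we have $\sum_n u_n=\infty$ and
\[
\lim_{n\to\infty}u_n=\Big(\sum_{k=1}^\infty t_k\Big)^{-1},
\]
where the right-hand side is read as $0$ if $\alpha$ is of infinite type.
\item Suppose that $\alpha$ is expansive of exponent $\theta\in[0,1]$, or that $\alpha$ is of finite type, in which case we set $\theta:=1$.
\begin{enumerate}
\item[$(i)$] \textsc{Weak renewal law.} We have
\[
\sum_{k=1}^n u_k\sim\frac{n}{\Gamma(2-\theta)\Gamma(1+\theta)}\Big(\sum_{k=1}^n t_k\Big)^{-1}.
\]
\item[$(ii)$] \textsc{Strong renewal law.} If $\theta>1/2$, then
\[
u_n\sim\frac{1}{\Gamma(2-\theta)\Gamma(\theta)}\Big(\sum_{k=1}^n t_k\Big)^{-1}.
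\]
\end{enumerate}
\end{enumerate}
\end{thm}

For $\theta=1$ both products of Gamma factors equal $1$, which is the constant given in \cite{KMS} for finite type.

The proof in \cite{KMS} shows that $(u_n)$ is a renewal sequence and then quotes Erd\H{o}s, Feller and Pollard \cite{EFP}, Garsia and Lamperti \cite{GL} and Erickson \cite{Eri}. Most of the difficulty lies in the strong law, for which there are two established routes. The analytic one, from \cite{GL}, works on the unit circle. It determines the boundary asymptotics of the generating function, identifies $u_n$ as a Fourier coefficient of the singular boundary function, and then proves cancellation in an oscillatory integral. The exponent $1$ needs a separate argument \cite{Eri,Uch}; see \cite{MT} for a modern account of both cases. The probabilistic route, for $\theta<1$, combines a stable local limit theorem with a local large deviation estimate \cite{CD}.

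Our proof uses none of these steps. The Laplace transform of $(u_n)$ is $1/\Phi$, where
\[
\Phi(s):=\sum_{k=1}^\infty a_k(1-\e^{-ks}),\qquad \Re s>0 .
\]
We invert the transform $\Phi'/\Phi^2$ of $(nu_n)$ along the line $\Re s=1/n$. After rescaling, the numerator is bounded because $a_k\geq 0$. The denominator grows like a power close to $2\theta$, by a comparison with the single ray $\arg s=\pi/4$. For $\theta>1/2$ the integrand therefore has an integrable majorant, and no cancellation is needed.

\medskip
\noindent\textit{Remark 1.} Differentiating the generating function is an old device in renewal theory, see for instance \cite{CNW}. The closest work known to us is that of Sera \cite{Sera}, who follows Terhesiu \cite{Ter}. Sera uses the same inversion formula, on the same line, to expand potential densities of subordinators, assuming an expansion of a derivative of $1/\Phi$. What we add is the observation that the tail hypothesis alone gives both the limit and the majorant, for all cases of the strong law at once. The inequalities \eqref{elem} are standard for Bernstein functions (cf.\ \cite[Proposition A.1]{MS}). For the weak law we follow Feller's proof of Karamata's Tauberian theorem \cite[XIII.5]{Fel}. In part (1), the passage from $u_n-u_{n-1}\to0$ to the limit is well known (see \cite[Section 3]{Koga}), and the variance identity is the usual energy estimate for a Green function. Aaronson \cite[\S2]{Aar} obtains square summability of the increments from Parseval's formula, under a condition on the tails.
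\medskip

Section \ref{prelim} contains the renewal equation and two lemmas on $\Phi$. Theorem \ref{main} is proved in Section \ref{renewal}, and Section \ref{examples} illustrates it.

\section{Preliminary discussion of $u_n$ and $\Phi$}\label{prelim}

Besides elementary real and complex analysis, we use three textbook facts. Complex powers always denote the principal branch.
\begin{itemize}
\item[(A)] If $\psi$ is slowly varying, then $\psi(xy)/\psi(x)\to1$ as $x\to\infty$, uniformly for $y$ in compact subsets of $(0,\infty)$ \cite[Theorem 1.2.1]{BGT}.
\item[(B)] Let $\mu_n$ and $\mu$ be measures on $[0,\infty)$ whose Laplace transforms are finite on $(0,\infty)$. If the transforms of $\mu_n$ converge pointwise there to that of $\mu$, and $\mu(\{1\})=0$, then $\mu_n([0,1])\to\mu([0,1])$ \cite[XIII.1, Theorem 2a]{Fel}.
\item[(C)] For $\theta>0$, Fourier inversion of $x^\theta\e^{-x}\mathbf 1_{\{x>0\}}$ at $x=1$ gives
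\[
\frac1{2\pi}\int_{-\infty}^{\infty}\frac{\e^{1+iy}}{(1+iy)^{1+\theta}}\,dy=\frac1{\Gamma(1+\theta)} .
\]
\end{itemize}

\subsection{The renewal equation}
Set $\mathcal L_0^{(\alpha)}:=\U$ and $\mathcal L_n^{(\alpha)}:=\emptyset$ for $n<0$, so that $u_0=1$ and $u_n=0$ for $n<0$.

\begin{lem}\label{eqn}
For $n\geq1$ and $\Re s>0$, we have
\[
u_n=\sum_{k\ge1}a_ku_{n-k},\qquad
\sum_{k\ge1}t_ku_{n+1-k}=1,\qquad
\sum_{k\ge0}u_k\e^{-ks}=\frac1{\Phi(s)} .
\]
\end{lem}

\begin{proof}
Apart from countably many exceptions, a point $x\in A_k$ lies in $\mathcal L_n^{(\alpha)}$ exactly when $L_\alpha(x)\in\mathcal L_{n-k}^{(\alpha)}$. Since $L_\alpha$ maps $A_k$ affinely onto $[0,1)$, these points have measure $a_ku_{n-k}$. This gives the first identity. The second sum equals $1$ for $n=0$, and in passing from $n-1$ to $n$ it changes by $u_n-\sum_k a_ku_{n-k}=0$. Finally, the third sum $U(s)$ converges because $0\le u_k\le1$, and the first identity gives $U=1+(1-\Phi)U$.
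\end{proof}

\subsection{Scaling properties of $\Phi$}
In this subsection $\alpha$ and $\theta$ are as in Theorem \ref{main}\,(2). For $x>0$ and $\Re z>0$, put
\[
m(x):=\sum_{k=1}^\infty a_k\min\{k,x\}=\int_0^x t_{\lceil r\rceil}\,dr,
\qquad
\Phi_x(z):=\frac{\Phi(z/x)}{\Phi(1/x)} .
\]
In particular, $m(n)=t_1+\dots+t_n$.

\begin{lem}\label{limit}
As $x\to\infty$, we have $x\Phi(1/x)\sim\Gamma(2-\theta)\,m(x)$ and, for $\Re z>0$,
\[
\Phi_x(z)\to z^\theta,\qquad \Phi_x'(z)\to\theta z^{\theta-1}.
\]
\end{lem}

\begin{proof}
For each $y>0$ we have $m(xy)/m(x)\to y^{1-\theta}$. For finite type this holds because $m$ has a finite positive limit. For infinite type it follows from $m(xy)=y\int_0^xt_{\lceil ry\rceil}\,dr$, since $m(x)\to\infty$ and, by (A), $t_{\lceil ry\rceil}\sim y^{-\theta}t_{\lceil r\rceil}$ as $r\to\infty$. Moreover, the series defining $m$ shows that $m(xy)/m(x)\le\max\{1,y\}$.

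Since $1-\e^{-ks}=s^2\int_0^\infty \e^{-sr}\min\{k,r\}\,dr$, we have $\Phi(s)=s^2\int_0^\infty\e^{-sr}m(r)\,dr$. Hence, by dominated convergence,
\[
\frac{x\Phi(z/x)}{m(x)}=z^2\int_0^\infty\e^{-zy}\,\frac{m(xy)}{m(x)}\,dy
\longrightarrow z^2\int_0^\infty\e^{-zy}y^{1-\theta}\,dy=\Gamma(2-\theta)z^\theta ,
\]
locally uniformly in $\Re z>0$. Taking $z=1$ gives the first assertion. Dividing by this case gives $\Phi_x(z)\to z^\theta$ locally uniformly. As these functions are holomorphic, their derivatives converge too.
\end{proof}

Termwise comparison shows that, for $\sigma>0$ and real $\tau$,
\begin{equation}\label{elem}
\Re\Phi(\sigma+i\tau)\ge\Phi(\sigma),\qquad |\Phi'(\sigma+i\tau)|\le\Phi'(\sigma).
\end{equation}
The next lemma is the only further estimate that the strong law requires.

\begin{lem}\label{lower}
If $0<\beta<\theta$, then there is $c>0$ such that
\[
|\Phi_n(1+iy)|\ge c\max\{1,|y|\}^\beta\qquad\text{for all }n\in\N\text{ and }|y|\le\pi n .
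\]
\end{lem}

\begin{proof}
By \eqref{elem} the left-hand side is at least $1$, and it is even in $y$. So let $1\le y\le\pi n$, and put $\sigma:=1/n$ and $\tau:=y/n$. It suffices to find $c_1,c_2>0$ such that
\begin{equation}\label{two}
\frac{|\Phi(\sigma+i\tau)|}{\Phi(\tau)}\ge c_1
\quad\text{and}\quad
\frac{\Phi(\tau)}{\Phi(\sigma)}\ge c_2\Big(\frac\tau\sigma\Big)^\beta
\qquad\text{whenever }0<\sigma\le\tau\le\pi .
\end{equation}

For the first inequality, move horizontally to the point $\tau+i\tau$. We have
\[
|\Phi(\tau+i\tau)-\Phi(\sigma+i\tau)|\le\sum_k a_k(\e^{-k\sigma}-\e^{-k\tau})\le\Phi(\tau),
\]
and so
\[
\frac{|\Phi(\sigma+i\tau)|}{\Phi(\tau)}\ge|\Phi_{1/\tau}(1+i)|-1 .
\]
By Lemma \ref{limit}, the right-hand side tends to $2^{\theta/2}-1>0$ as $\tau\to0$. This settles the range $\tau\le\delta$, for some $\delta\in(0,1)$. For $\delta\le\tau\le\pi$ we use $\Phi(\tau)\le1$ and
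\[
\Re\Phi(\sigma+i\tau)\ge a_1(1-\e^{-\sigma}\cos\tau)\ge a_1(1-\cos\delta).
\]

For the second inequality, Lemma \ref{limit} gives $\tau\Phi'(\tau)/\Phi(\tau)=\Phi_{1/\tau}'(1)\to\theta>\beta$ as $\tau\to0$. Thus $g(\tau):=\tau^{-\beta}\Phi(\tau)$ is increasing near $0$. Since $g$ is continuous and positive on $(0,\pi]$, there is $c_2>0$ with $g(\tau)\ge c_2g(\sigma)$ for all $0<\sigma\le\tau\le\pi$.
\end{proof}

\section{Renewal theory}\label{renewal}

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
Since $\Phi(s)\to0$ as $s\searrow0$, Lemma \ref{eqn} gives $\sum_nu_n=\infty$.

For $n\ge1$, the number $u_n$ is the mean of the numbers $u_{n-k}$ with weights $a_k$. Computing the variance, we get
\[
a_1(u_{n-1}-u_n)^2\le\sum_{k\ge1}a_k(u_{n-k}-u_n)^2=\sum_{k\ge1}a_ku_{n-k}^2-u_n^2 .
\]
Summing over $1\le n\le N$ yields
\[
a_1\sum_{n=1}^N(u_{n-1}-u_n)^2\le\sum_{n=0}^Nu_n^2-\sum_{n=1}^Nu_n^2=1 .
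\]
Hence $u_n-u_{n-k}\to0$ for each fixed $k$. Now split the identity $\sum_kt_ku_{n+1-k}=1$ at a fixed index $K$. Since $0\le u_j\le1$ for all $j$, we obtain
\[
\Big(\sum_{k\le K}t_k\Big)\limsup_{n\to\infty}u_n\le1\le\Big(\sum_{k\le K}t_k\Big)\liminf_{n\to\infty}u_n+\sum_{k>K}t_k .
\]
Let $K\to\infty$. For infinite type the left inequality gives $u_n\to0$. For finite type the two inequalities together give $u_n\to(\sum_kt_k)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(2)\,$(i)$]
Let $\mu_n$ be the measure with mass $\Phi(1/n)u_k$ at $k/n$, for each $k\ge0$. By Lemmas \ref{eqn} and \ref{limit}, its Laplace transform at $z>0$ is $1/\Phi_n(z)$, which tends to $z^{-\theta}$. The limit is the transform of the measure $\mu$ with $\mu([0,x])=x^\theta/\Gamma(1+\theta)$ for $x>0$; for $\theta=0$ this is the unit mass at the origin. By (B),
\[
\Phi(1/n)\sum_{k=0}^nu_k\longrightarrow\frac1{\Gamma(1+\theta)} .
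\]
The term $k=0$ may be dropped, since $\Phi(1/n)\to0$. The claim now follows from $\Phi(1/n)\sim\Gamma(2-\theta)m(n)/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(2)\,$(ii)$]
Differentiating the last identity of Lemma \ref{eqn} gives $\sum_kku_k\e^{-ks}=\Phi'(s)/\Phi(s)^2$. On the line $s=1/n+i\tau$ this is an absolutely convergent Fourier series in $\tau$, so that
\[
nu_n=\frac1{2\pi}\int_{-\pi}^{\pi}\e^{ns}\,\frac{\Phi'(s)}{\Phi(s)^2}\,d\tau .
\]
Substituting $\tau=y/n$, we obtain
\begin{equation}\label{inv}
n\Phi(1/n)\,u_n=\frac1{2\pi}\int_{-\pi n}^{\pi n}\e^{1+iy}\,\frac{\Phi_n'(1+iy)}{\Phi_n(1+iy)^2}\,dy .
\end{equation}
By Lemma \ref{limit}, the integrand tends pointwise to $\theta\e^{1+iy}(1+iy)^{-1-\theta}$. By \eqref{elem}, we have $|\Phi_n'(1+iy)|\le\Phi_n'(1)$, and the sequence $\Phi_n'(1)$ is bounded since it tends to $\theta$. Fix $\beta\in(1/2,\theta)$. Lemma \ref{lower} then bounds the integrand by a constant multiple of the integrable function $\max\{1,|y|\}^{-2\beta}$. Dominated convergence and (C) give
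\[
n\Phi(1/n)\,u_n\longrightarrow\frac{\theta}{\Gamma(1+\theta)}=\frac1{\Gamma(\theta)} .
\]
Since $n\Phi(1/n)\sim\Gamma(2-\theta)m(n)$, the proof is complete.
\end{proof}

\noindent\textit{Remark 2.} The hypothesis $\theta>1/2$ was used only to make the majorant in \eqref{inv} integrable. It cannot be removed, since the strong law can fail for $\theta\le1/2$; see \cite{CD}.

\medskip
\noindent\textit{Remark 3.} The same argument proves the classical renewal theorems for every distribution $(a_k)$ on $\N$ with $\gcd\{k:a_k>0\}=1$. Indeed, $a_1>0$ was needed only twice. In part (1), the variance identity gives $u_n-u_{n-k}\to0$ whenever $a_k>0$. The integers $k$ for which this difference tends to $0$ form a subgroup of $\Z$, which must then contain $1$. In \eqref{two}, the range $\tau\ge\delta$ is covered by compactness, because $\Phi$ extends to a continuous function without zeros on $\{\sigma+i\tau:0\le\sigma\le\pi,\ \delta\le\tau\le\pi\}$.

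\section{Some examples}\label{examples}

For the harmonic partition, $t_n=1/n$, the map $L_\alpha$ is the alternating L\"uroth map and $\Phi(s)=-(\e^s-1)\log(1-\e^{-s})$. Here $\theta=1$, and \eqref{inv} yields
\[
u_n\sim\frac1{n\Phi(1/n)}\sim\frac1{\log n},
\]
as in \cite[Section 5]{KMS}. For $t_n=n^{-\theta}$ with $1/2<\theta<1$, we have $m(n)\sim n^{1-\theta}/(1-\theta)$, and the same formula yields $u_n\sim\pi^{-1}\sin(\pi\theta)\,n^{\theta-1}$.

\end{document}
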